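\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
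\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}\ }
\DeclareMathOperator{\divH}{div_{\rH}}
\DeclareMathOperator{\sgn}{sgn}

\title[Rough boundary noise for an EBM coupled to the primitive equations]{The optimal range of boundary noise for an energy balance model coupled to the primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
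We study a Sellers-type energy balance model which enters the three-dimensional primitive equations as a dynamic boundary condition. The surface temperature is advected by the trace of the ocean velocity and is forced by noise. We prove global well-posedness for arbitrary velocities in $\rH^1$ and temperatures in $\rL^2$, provided the stochastic convolution on the surface has paths in $\rL^8$. For spatially homogeneous noise, Dalang's condition is shown to be necessary and sufficient for solvability. This holds for additive noise and for a class of multiplicative noise.
\end{abstract}

\maketitle

\section{Introduction}

Consider an ocean layer $\cO=G\times(0,1)$ over the torus $G=(\R/\mathbb{Z})^2$, with surface $\Gamma_u=G\times\{1\}$ and bottom $\Gamma_b=G\times\{0\}$. The ocean moves according to the primitive equations, and its surface temperature obeys a randomly forced energy balance model (EBM). On a time interval $(0,\tau)$ the system reads
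\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v-\Delta v+\nablaH p&=0 &&\text{in }\cO,\\
\dz p=-T,\qquad \operatorname{div}u&=0 &&\text{in }\cO,\\
\dt T+u\cdot\nabla T-\Delta T&=0 &&\text{in }\cO,\\
T|_{\Gamma_u}&=\rho &&\text{in }G,\\
\mathrm{d}\rho+\bigl(v|_{\Gamma_u}\cdot\nablaH\rho-\DeltaH\rho+(\dz T)|_{\Gamma_u}\bigr)\dd t&=R(x,\rho)\dd t+\mathrm{d}M &&\text{in }G,
\end{aligned}
\right.
\end{equation}
with initial data $(v_0,T_0,\rho_0)$ and boundary conditions
\begin{equation}\label{eq:bc}
\dz v=0,\quad w=0\quad\text{on }\Gamma_u\cup\Gamma_b,\qquad \dz T=0\quad\text{on }\Gamma_b.
\end{equation}
Here $u=(v,w)$ is the velocity, $p$ the pressure, $T$ the temperature and $\rho$ the surface temperature. The subscript $\rH$ marks derivatives in the horizontal variable $x\in G$. The term $R$ is the radiation budget, and $M$ is a martingale with values in the distributions on $G$.

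This model is due to Del Sarto, Hieber and Z\"ochling \cite{DHZ}. It builds on the work of D\'iaz and Tello \cite{DT}, where the velocity is prescribed. For $M=0$, global strong well-posedness is proved in \cite[Theorem~4.1]{DHZ} for bounded initial temperatures, by way of a maximum principle. That argument is lost when noise is present. For this reason the stochastic result \cite[Theorem~4.3]{DHZ} concerns a modified system, in which $v|_{\Gamma_u}$ is replaced by the vertical average $\bar v$. It assumes $\rH^1$ data and additive noise which is Hilbert--Schmidt into $\rH^1(G)$. The time-periodic solutions of \cite{DHPZ} are also obtained for the averaged transport. To our knowledge, global existence for \eqref{eq:model} itself has not been proved for any class of noise.

For the primitive equations without dynamic boundary conditions, global strong well-posedness goes back to Cao and Titi \cite{CT}; see also \cite{HK}. Strong velocities are combined with weak temperatures, under noise in the interior, in \cite{AHHS}. Stochastic wind stress on the surface is treated locally in time in \cite{BHHS}, and globally, for finitely many smooth profiles, in \cite{Zo}.

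This article has three aims. The first is to solve \eqref{eq:model} globally with the true surface transport. Theorem~\ref{thm:path} does so for all $v_0\in\rH^1$ and $T_0,\rho_0\in\rL^2$. Its only hypothesis on the noise is that the solution of
\begin{equation}\label{eq:zeta}
\mathrm{d}\zeta=\DeltaH\zeta\dd t+\mathrm{d}M,\qquad\zeta(0)=0,
\end{equation}
has paths in $\rL^8((0,\tau)\times G)$. For the data and the noise of \cite{DHZ} the solution is strong.

The second aim is to find out how rough the noise may be. For spatially homogeneous noise with spectrum $(q_k^2)_{k\in\mathbb{Z}^2}$, Theorem~\ref{thm:hom} shows that \eqref{eq:model} is globally well-posed if
\begin{equation}\label{eq:D}\tag{D}
\sum_{k\in\mathbb{Z}^2}\frac{q_k^2}{1+|k|^2}<\infty,
\end{equation}
and that otherwise it has no function-valued solution, not even a local one. This is Dalang's condition \cite{Da}, which is the solvability criterion already for the linear heat equation; see also \cite{BvN}. For the noise $(1-\DeltaH)^{-\alpha/2}\mathrm{d}W$, with $W$ cylindrical on $\rL^2(G)$, the admissible range is therefore exactly $\alpha>0$. The hypothesis of \cite{DHZ} corresponds to $\alpha>2$.

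The third aim is to obtain the same dichotomy for multiplicative noise with a bounded Lipschitz coefficient.

Let us describe the approach. As in \cite{DHZ}, we follow Da Prato and Debussche \cite{DPD} and subtract the solution of the linear problem. The main difficulty is that the surface velocity is compressible, so that surface transport can produce heat. We control this production by three estimates below the usual energy level.
\begin{enumerate}[(1)]
\item The balance of kinetic and potential energy bounds the kinetic energy and its dissipation by $\rL^1$ norms of the temperature and its gradient. Paparella and Young \cite{PY} used this balance for horizontal convection.
\item The shear $\dz v$ solves a drift-diffusion equation whose source is bounded in $\rL^1$ by the dissipation. An $\rL^1$ estimate, modelled on Constantin's estimate for the Navier--Stokes vorticity \cite{Co} (see also \cite{BG}), then controls the full gradient of $v|_{\Gamma_u}$ in $\rL^{40/27}$.
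\item Together with the Stefan--Boltzmann absorption, this is enough for an $\rL^{4/3}$ estimate of the temperature.
\end{enumerate}
The three estimates combine to a sublinear inequality $\cH\le C\cH^{3/4}$, in which no derivative falls on the noise. From there, estimates of Cao--Titi type lead to $\rH^1$ bounds.

Some questions remain open. We do not study limits of regularised equations when \eqref{eq:D} fails; \cite{HRW} suggests that they are degenerate. Unbounded noise coefficients are not covered, and we do not claim that the exponent $8$ is optimal for inhomogeneous noise.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:main} contains the functional setting and the main results. The linear and local theory is given in Section~\ref{sec:local}. The a priori estimates and the higher regularity are proved in Section~\ref{sec:global}, and the stochastic statements in Section~\ref{sec:stoch}.

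\section{The model and its surface transport}\label{sec:model}

The radiation budget is the difference between absorbed sunlight and Stefan--Boltzmann emission,
\begin{equation*}
R(x,s)=Q(x)\beta(s)-|s|^3s .
\end{equation*}
We assume only that the insolation $Q$ lies in $\rL^\infty(G)$ and that the co-albedo $\beta\colon\R\to\R$ is bounded and Lipschitz. The noise represents unresolved weather. A coefficient depending on $\rho$ arises, for instance, from fluctuations of the absorbed radiation; see \cite{DFL} for multiplicative noise in an EBM without a fluid.

Write $\bar f=\int_0^1f\dd z$, and let $\gamma$ denote the trace on $\Gamma_u$. The second line of \eqref{eq:model} and \eqref{eq:bc} give $\divH\bar v=0$ and
\begin{equation}\label{eq:w}
w=-\int_0^z\divH v=\int_z^1\divH v,\qquad p=p_s(t,x)-\int_0^zT .
\end{equation}
The momentum equation thus becomes
\begin{equation}\label{eq:mom}
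\dt v+u\cdot\nabla v-\Delta v+\nablaH p_s=\nablaH\int_0^zT .
\end{equation}
Throughout, $u=(v,w)$ with $w$ from \eqref{eq:w}, and
\[
b:=\gamma v .
\]
In contrast to $\bar v$, the field $b$ is not solenoidal: $\divH b=-\gamma\dz w$ measures upwelling. The $\rL^2$ identity for the temperature therefore contains the term $\frac12\int_G\rho^2\divH b$. It has no sign, and it involves the trace of a gradient of $v$, which the energy norm of $v$ does not control.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Functional setting}
Fix $0<\tau<\infty$. For $a\le\tau$ put $\cO_a=(0,a)\times\cO$ and $G_a=(0,a)\times G$. We write $\|\cdot\|_r$ for the spatial $\rL^r$ norm over $\cO$ or $G$, and $\|\cdot\|_{r,s}$ for the norm of $\rL^r(0,1;\rL^s(G))$. Let $\rL^2_{\bar\sigma}=\{v\in\rL^2(\cO)^2:\divH\bar v=0\}$, let $\mathbb{P}$ be the orthogonal projection onto this space, and put $\rH^s_{\bar\sigma}=\rH^s(\cO)^2\cap\rL^2_{\bar\sigma}$. Velocities are sought in
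\[
\E_a=\bigl\{v\in\rH^1(0,a;\rL^2_{\bar\sigma})\cap\rL^2(0,a;\rH^2_{\bar\sigma}):\ \dz v=0\text{ on }\Gamma_u\cup\Gamma_b\bigr\}.
\]
We include $\sup_t\|v\|_{\rH^1}$ in the norm, so that $\E_a\hookrightarrow\rL^4(0,a;\rH^{3/2}_{\bar\sigma})$ uniformly in $a$.

Temperatures are pairs $\bT=(T,\rho)$. We use the spaces
\[
X=\rL^2(\cO)\times\rL^2(G),\qquad Y=\rL^2(0,1;\rL^4(G))\times\rL^4(G),\qquad V=\{\varphi\in\rH^1(\cO):\gamma\varphi\in\rH^1(G)\},
\]
and $\F_a=\rC([0,a];X)\cap\rL^2(0,a;V)$. A function $\varphi\in V$ is identified with the pair $(\varphi,\gamma\varphi)$, so that $V\subset X\subset V'$. We abbreviate $\int f\dd\mu=\int_\cO f+\int_G\gamma f$. Diffusion and transport are described by the forms
\begin{align*}
\fa(\theta,\varphi)&=\int_\cO\nabla\theta\cdot\nabla\varphi+\int_G\nablaH\gamma\theta\cdot\nablaH\gamma\varphi,\\
\fb(v,\bT,\varphi)&=\int_\cO T\,u\cdot\nabla\varphi+\int_G\rho\,\divH(b\,\gamma\varphi).
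\end{align*}
The norm of $V$ is given by $\|\theta\|_V^2=\|\theta\|_X^2+\fa(\theta,\theta)$. If $\varphi$ is smooth and $\dz\varphi=0$ on $\Gamma_b$, then $\fa(\theta,\varphi)=-(\theta,A\varphi)_X$, where $A\varphi=(\Delta\varphi,\DeltaH\gamma\varphi-\gamma\dz\varphi)$.

\subsection{The stochastic model}
By \eqref{eq:zeta}, the forcing in \eqref{eq:model} equals $(\dt-\DeltaH)\zeta$. This leads to the following pathwise notion of solution.

\begin{defn}\label{def:sol}
Let $\zeta\in\rL^1(0,a;\rH^{-m}(G))$ for some $m$, and let $\bT_0=(T_0,\rho_0)$. A \emph{solution on $(0,a)$ driven by $\zeta$} is a pair $(v,\bT)$ with
\[
v\in\E_a,\qquad \bT=(T,\rho)\in\rL^4(0,a;Y),\qquad\rho\in\rL^5(G_a),
\]
such that $v(0)=v_0$, equation \eqref{eq:mom} holds in the sense of distributions for some $p_s$, and
\begin{equation}\label{eq:weak}
-\int_0^a(\bT,\dt\varphi+A\varphi)_X\dd t=(\bT_0,\varphi(0))_X+\int_0^a\Bigl(\fb(v,\bT,\varphi)+\int_GR(x,\rho)\gamma\varphi-\langle\zeta,(\dt+\DeltaH)\gamma\varphi\rangle\Bigr)\dd t
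\end{equation}
for all $\varphi\in\rC_c^\infty([0,a)\times\overline\cO)$ with $\dz\varphi=0$ on $\Gamma_b$.
\end{defn}

Identity \eqref{eq:weak} is what Green's formula gives for the last three lines of \eqref{eq:model}. In particular, it encodes the coupling $\gamma T=\rho$.

Fix a filtered probability space satisfying the usual conditions. A \emph{solution of \eqref{eq:model}} is a progressively measurable process which is almost surely a solution driven by the process $\zeta$ from \eqref{eq:zeta}. Initial data are deterministic.

To describe homogeneous noise, let $e_k(x)=\cos(2\pi k\cdot x)+\sin(2\pi k\cdot x)$ and $\lambda_k=4\pi^2|k|^2$. The $e_k$, $k\in\mathbb{Z}^2$, form an orthonormal basis of $\rL^2(G)$, and $e_k^2+e_{-k}^2=2$. Given numbers $q_k=q_{-k}\ge0$ of at most polynomial growth and independent Brownian motions $B_k$, put
\[
W_q=\sum_kq_ke_kB_k,\qquad\Lambda=\sum_kq_k^2\,\mathrm{e}^{2\pi\mathrm{i}k\cdot x}.
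\]
The distribution $\Lambda$ is the spatial covariance of $W_q$. We consider $\mathrm{d}M=\sigma(\rho)\dd W_q$ in two situations.
\begin{enumerate}
\item[\textbf{(A)}] $\sigma\equiv1$ and $\bT_0\in X$.
\item[\textbf{(M)}] $\sigma\colon\R\to\R$ is bounded and Lipschitz, $\Lambda$ is a nonnegative measure, and $\bT_0\in\rL^4(\cO)\times\rL^4(G)$.
\end{enumerate}
Nonnegativity of $\Lambda$ is the standing assumption in \cite{Da}. It holds for $q_k=(1+\lambda_k)^{-\alpha/2}$ with $\alpha\ge0$.

\subsection{Main results}
In the next theorem, $\bZ=(Z,\xi)$ is the solution of the linear temperature problem driven by $\zeta$ with zero initial data. It is constructed in Lemma~\ref{lem:lift}.

\begin{thm}[Pathwise global well-posedness]\label{thm:path}
Let $v_0\in\rH^1_{\bar\sigma}$, $\bT_0\in X$ and $\zeta\in\rL^8(G_\tau)$.
\begin{enumerate}[(a)]
\item There is a unique solution $(v,\bT)$ on $(0,\tau)$ driven by $\zeta$, and $\theta:=\bT-\bZ\in\F_\tau$. The map $(v_0,\bT_0,\zeta)\mapsto(v,\theta)\in\E_\tau\times\F_\tau$ is bounded and Lipschitz on bounded sets. The solution on $(0,t)$ depends on $\zeta$ only through its restriction to $(0,t)$.
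\item If moreover $\bT_0\in V$ and $\zeta\in\rC([0,\tau];\rH^1(G))\cap\rL^2(0,\tau;\rH^2(G))$, then
\[
\theta\in\rH^1(0,\tau;X)\cap\rL^2(0,\tau;\rH^2(\cO)\times\rH^2(G)),\qquad\rho\in\rC([0,\tau];\rH^1(G))\cap\rL^2(0,\tau;\rH^2(G)).
\]
\end{enumerate}
\end{thm}

\begin{cor}[General additive noise]\label{cor:add}
Let $v_0\in\rH^1_{\bar\sigma}$ and $\bT_0\in X$. Let $\mathrm{d}M=H\dd W$, where $W$ is a cylindrical Wiener process on a separable Hilbert space $\mathcal U$ and $H$ is progressively measurable. If $\zeta\in\rL^8(G_\tau)$ almost surely, then \eqref{eq:model}--\eqref{eq:bc} has a unique solution on $(0,\tau)$. This applies in particular if $H\in\rL^2(\Omega\times(0,\tau);\mathcal L_2(\mathcal U,\rH^1(G)))$. In that case the solution has the regularity of Theorem~\ref{thm:path}\textup{(b)} whenever $\bT_0\in V$.
\end{cor}

\begin{thm}[Optimal range of homogeneous noise]\label{thm:hom}
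Let $v_0\in\rH^1_{\bar\sigma}$ and $\mathrm{d}M=\sigma(\rho)\dd W_q$, and assume \textup{(A)} or \textup{(M)}.
\begin{enumerate}[(a)]
\item If \eqref{eq:D} holds, then \eqref{eq:model}--\eqref{eq:bc} has a unique solution on $(0,\tau)$.
\item If \eqref{eq:D} fails and $\inf\sigma>0$, then there is no solution on $(0,a)$ for any almost surely positive stopping time $a\le\tau$. This remains true if \eqref{eq:mom} is dropped and the regularity in Definition~\ref{def:sol} is weakened to
\begin{equation}\label{eq:int}
T,\ Tu\in\rL^1(\cO_a),\qquad\rho^4,\ \rho b,\ \rho\divH b\in\rL^1(G_a).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
(i) The proofs apply equally with $b=\bar v$, since the bounds on $b$ used below are then immediate. So the modified system of \cite{DHZ} is covered as well. A fixed time-scale factor in front of $\dt v$, as in \cite{DHZ}, affects only the constants.

(ii) For $\zeta=0$, Theorem~\ref{thm:path}(b) is the case $p=2$ of \cite[Theorem~4.1]{DHZ} without the assumption that the initial temperature is bounded.

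(iii) In \cite{DHZ} the linear solution is taken with vanishing bulk component. Because of the coupling $\gamma Z=\xi$ we keep this component. Accordingly, $\rH^2$ regularity in the bulk is asserted for $T-Z$ and not for $T$.
\end{rem}

\section{Linear theory and local well-posedness: pathwise setting}\label{sec:local}

We first collect some standard facts. The Neumann Laplacian commutes with $\mathbb{P}$ and is self-adjoint on $\rL^2_{\bar\sigma}$, with form domain $\rH^1_{\bar\sigma}$. Hence $\dt v-\Delta v=\mathbb{P}f$, $v(0)=v_0$, has a unique solution in $\E_a$, and
\begin{equation}\label{eq:stokes}
\|v\|_{\E_a}\le C\bigl(\|v_0\|_{\rH^1}+\|f\|_{\rL^2(\cO_a)}\bigr)
\end{equation}
with $C$ depending only on $\tau$. The form $\fa$ defines a self-adjoint operator on $X$ with compact resolvent. By separation of variables it has an orthonormal basis of smooth eigenfunctions $\varphi_j$, each a multiple of some $e_k(x)\cos(\nu z)$.

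We also use the following chain rule, which is proved by mollification in time. Suppose that $\theta\in\rL^2(0,a;V)$, $\gamma\theta\in\rL^5(G_a)$ and $\dt\theta\in\rL^2(0,a;V')+\rL^{5/4}(G_a)$. Then $\theta\in\F_a$, and $\ddt\int\phi(\theta)\dd\mu=\langle\dt\theta,\phi'(\theta)\rangle$ for every $\phi\in\rC^2(\R)$ with bounded $\phi''$.

\begin{lem}\label{lem:nonlin}
Let $v,v'\in\rH^{3/2}_{\bar\sigma}$, $\bT\in Y$, $\theta,\varphi\in V$ and $\eta=\gamma\theta$. Then
\begin{enumerate}[(i)]
\item $\|\theta\|_Y^2\le C\|\theta\|_X\|\theta\|_V$ and $\|u\|_{\infty,4}+\|\nabla v\|_{2,4}+\|b\|_{\rH^1(G)}\le C\|v\|_{\rH^{3/2}}$;
\item $\|u\cdot\nabla v'\|_2\le C\|v\|_{\rH^{3/2}}\|v'\|_{\rH^{3/2}}$ and $|\fb(v,\bT,\varphi)|\le C\|v\|_{\rH^{3/2}}\|\bT\|_Y\|\varphi\|_V$;
\item for $\phi\in\rC^2(\R)$ with bounded $\phi''$,
\[
\fb(v,\theta,\phi'(\theta))=-\int_G\phi'(\eta)\,b\cdot\nablaH\eta=\int_G\phi(\eta)\divH b .
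\]
\end{enumerate}
\end{lem}

\begin{proof}
Ladyzhenskaya's inequality on each horizontal level gives
\begin{equation}\label{eq:lady}
\|f\|_{2,4}^2\le C\|f\|_2\bigl(\|f\|_2+\|\nablaH f\|_2\bigr),
\end{equation}
and with it the first bound in (i). The second follows from $\rH^{1/2}(G)\hookrightarrow\rL^4(G)$, the inequality $\|u\|_{\infty,4}\le C(\|v\|_{2,4}+\|\nabla v\|_{2,4})$, and the trace theorem. H\"older's inequality then gives (ii); the first estimate there is that of \cite[Lemma~5.1]{HK}. In (iii), the bulk integral equals $\int_\cO u\cdot\nabla\Phi(\theta)$ with $\Phi'(s)=s\phi''(s)$. It vanishes because $u$ is solenoidal and tangential. The surface integral is integrated by parts.
\end{proof}

The linear response to the noise can be computed from the total heat content of a water column.

\begin{lem}[Linear problem]\label{lem:lift}
There is a linear map $\zeta\mapsto\bZ=(Z,\xi)$ on $\rL^8(G_\tau)$ such that $\bZ$ satisfies \eqref{eq:weak} with $\bT_0=0$ and without the terms $\fb$ and $R$. For all $a\le\tau$,
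\begin{equation}\label{eq:Z}
\|\xi\|_{\rL^8(G_a)}+\|Z\|_{\rL^8(\cO_a)}+\|(1-z)^{1/2}Z\|_{\rL^\infty(\cO_a)}+\Bigl\|\nablaH\int_0^zZ\Bigr\|_{\rL^2(\cO_a)}\le C\|\zeta\|_{\rL^8(G_a)} .
\end{equation}
If $\zeta\in\rC([0,\tau];\rH^1(G))\cap\rL^2(0,\tau;\rH^2(G))$, then $\xi$ belongs to the same space, and
\begin{equation}\label{eq:Zreg}
\nablaH\xi\in\rL^4(G_\tau),\qquad\nablaH Z\in\rL^4(\cO_\tau),\qquad\sup_{t,z}\,(1-z)\|\dz Z(t,\cdot,z)\|_{\rL^4(G)}<\infty .
\end{equation}
\end{lem}

\begin{proof}
\step{1}{Caloric extension}
Put $K(t,d)=\frac{d}{2\sqrt\pi}\,t^{-3/2}\mathrm{e}^{-d^2/4t}$ and
\[
P(t,z)=\sum_{n\ge0}(-1)^n\bigl(K(t,2n+1-z)+K(t,2n+1+z)\bigr).
\]
The Laplace transform of $P(\cdot,z)$ is $\cosh(\sqrt\lambda z)/\cosh\sqrt\lambda$. If $\xi$ is smooth and vanishes near $t=0$, then
\[
(\mathcal P\xi)(t,\cdot,z)=\int_0^tP(s,z)\,\mathrm{e}^{s\DeltaH}\xi(t-s)\dd s
\]
is the smooth solution of the heat equation in $\cO$ with zero initial data, the value $\xi$ on $\Gamma_u$ and a Neumann condition on $\Gamma_b$. The difference $P(t,z)-K(t,1-z)$ and its $z$-derivative are bounded for $t\le\tau$. Since $K(t,d)=d^{-2}K(t/d^2,1)$, we obtain $|\bar P(s)|\le Cs^{-1/2}$ and
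\[
\|P(\cdot,z)\|_{\rL^1(0,\tau)}+(1-z)^{1/2}\|s^{-1/8}P(s,z)\|_{\rL^{8/7}(0,\tau)}+(1-z)\|\dz P(\cdot,z)\|_{\rL^1(0,\tau)}\le C .
\]
Together with $\|\mathrm{e}^{s\DeltaH}\|_{\rL^8\to\rL^\infty}\le Cs^{-1/8}$, this bounds the second and third norms in \eqref{eq:Z}, for $Z=\mathcal P\xi$, by $C\|\xi\|_{\rL^8(G_a)}$.

For the fourth norm, extend $\xi$ by zero outside $(0,a)$. Take the Fourier transform of $\mathrm{e}^{-t}\xi$ in $(t,x)$, with dual variables $(s,k)$. The map $\xi\mapsto\nablaH\int_0^z\mathcal P\xi$ then has the multiplier
\[
2\pi\mathrm{i}k\,\frac{\sinh(\nu z)}{\nu\cosh\nu},\qquad\nu=(1+\mathrm{i}s+\lambda_k)^{1/2}.
\]
As $2\pi|k|\le|\nu|$ and $\operatorname{Re}\nu\ge1$, its modulus is at most $\coth1$. Plancherel's theorem gives the bound.

\step{2}{The surface value}
The map $\mathcal K\xi=\overline{\mathcal P\xi}$ is a Volterra operator whose kernel has norm at most $Cs^{-1/2}$ on $\rL^8(G)$, $\rH^1(G)$ and $\rH^2(G)$. With a weight $\mathrm{e}^{-\lambda t}$, $\lambda$ large, its norm is smaller than one. So $I+\mathcal K$ is invertible by a Neumann series on $\rL^8(G_a)$, on $\rC([0,\tau];\rH^1)$ and on $\rL^2(0,\tau;\rH^2)$. Define
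\[
\xi=(I+\mathcal K)^{-1}\zeta,\qquad Z=\mathcal P\xi .
\]
Then \eqref{eq:Z} holds. Under the stronger assumption on $\zeta$, the bounds \eqref{eq:Zreg} follow from Ladyzhenskaya's inequality, the identity $\nablaH Z=\mathcal P\nablaH\xi$ and Step~1.

If $\zeta$ is smooth and vanishes near $t=0$, so does $\xi$. Averaging the heat equation in $z$ gives $(\dt-\DeltaH)\bar Z=\gamma\dz Z$. Since $\xi+\bar Z=\zeta$, it follows that
\[
(\dt-\DeltaH)\xi+\gamma\dz Z=(\dt-\DeltaH)\zeta .
\]
Green's formula yields the linear version of \eqref{eq:weak}, and the general case follows by density.
\end{proof}

From now on $\zeta\in\rL^8(G_\tau)$. For $\theta=\bT-\bZ$ and $\eta=\gamma\theta$ we consider the system
\begin{align}
\dt v-\Delta v&=\mathbb{P}\Bigl(-u\cdot\nabla v+\nablaH\int_0^z(\theta+Z)\Bigr),\label{eq:v}\\
\langle\dt\theta,\varphi\rangle+\fa(\theta,\varphi)&=\fb(v,\theta+\bZ,\varphi)+\int_GR(x,\eta+\xi)\,\gamma\varphi\qquad(\varphi\in V),\label{eq:theta}
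\end{align}
with $v(0)=v_0$ and $\theta(0)=\bT_0$. Its solutions are always understood in the class $v\in\E_a$, $\theta\in\F_a$, $\eta\in\rL^5(G_a)$. The chain rule applies to them, by Lemma~\ref{lem:nonlin}.

\begin{lem}\label{lem:red}
A pair $(v,\bT)$ is a solution driven by $\zeta$ if and only if $(v,\bT-\bZ)$ solves \eqref{eq:v}--\eqref{eq:theta}.
\end{lem}

\begin{proof}
The ``if'' part follows from Lemmas~\ref{lem:nonlin} and~\ref{lem:lift}. Conversely, let $(v,\bT)$ be a solution and write $\bT-\bZ=(\theta,\eta)$. Then $F=\fb(v,\bT,\cdot)\in\rL^2(0,a;V')$, $r=R(x,\rho)\in\rL^{5/4}(G_a)$ and $\eta\in\rL^5(G_a)$.

Test \eqref{eq:weak} with the eigenfunctions $\varphi_j$, on which $\mathrm{e}^{\eps\DeltaH}$ acts diagonally. This shows that $\mathrm{e}^{\eps\DeltaH}(\theta,\eta)$ is the variational solution in $\F_a$ of the linear problem with right-hand side
\[
\mathrm{e}^{\eps\DeltaH}\bigl(F+(0,r)\bigr)\in\rL^2(0,a;V')+\rL^1(0,a;X).
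\]
As $\eps\to0$, the regularisations of $F$, $r$, $\eta$ and $\bT_0$ converge in their respective spaces. The energy identity for differences therefore shows that $\mathrm{e}^{\eps\DeltaH}(\theta,\eta)$ converges in $\F_a$. Hence $\theta\in\F_a$, $\eta=\gamma\theta$, and \eqref{eq:theta} holds. By \eqref{eq:Z}, the right-hand side of \eqref{eq:mom} lies in $\rL^2(\cO_a)$, and \eqref{eq:v} follows.
\end{proof}

Below, $\delta f=f_1-f_2$ denotes a difference, and $\bT_i=\theta_i+\bZ_i=(T_i,\rho_i)$. We have
\begin{equation}\label{eq:Rdiff}
R(x,\rho_1)-R(x,\rho_2)=(\ell-\kappa)\,\delta\rho\quad\text{with}\quad|\ell|\le C,\quad0\le\kappa\le4\bigl(|\rho_1|^3+|\rho_2|^3\bigr).
\end{equation}

\begin{lem}\label{lem:temp}
For $v\in\rL^4(0,a;\rH^{3/2}_{\bar\sigma})$ and $\bT_0\in X$, equation \eqref{eq:theta} has a unique solution $\theta=\theta[v]$. Two solutions, corresponding to $(v_1,\bZ_1)$ and $(v_2,\bZ_2)$, satisfy
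\begin{equation}\label{eq:diff}
\begin{aligned}
\ddt\|\delta\theta\|_X^2+\|\delta\theta\|_V^2\le{}&C\bigl(1+\|v_1\|_{\rH^{3/2}}^4\bigr)\|\delta\theta\|_X^2+C\|\bT_2\|_Y^2\|\delta v\|_{\rH^{3/2}}^2\\
&+C\|v_1\|_{\rH^{3/2}}^2\|\delta\bZ\|_Y^2+C\int_G(1+\kappa)|\delta\xi|^2 .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nonlin}, $|\fb(v,\theta,\theta)|\le C\|v\|_{\rH^{3/2}}\|\theta\|_X^{1/2}\|\theta\|_V^{3/2}$. Moreover,
\begin{equation}\label{eq:Rcoer}
R(x,\eta+\xi)\,\eta\le-\tfrac12|\eta|^5+C(1+|\xi|^5).
\end{equation}
Hence the Galerkin approximations $\theta_n\in\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$ are bounded in $\F_a$, their traces are bounded in $\rL^5(G_a)$, and $\dt\theta_n$ is bounded in $\rL^{5/4}(0,a;V')$. By the Aubin--Lions lemma a subsequence converges in $\rL^2(0,a;X)$, and its limit is a solution.

For \eqref{eq:diff}, test the difference of the equations with $\delta\theta$. The transport terms contribute $\fb(v_1,\delta\theta+\delta\bZ,\delta\theta)+\fb(\delta v,\bT_2,\delta\theta)$, which is estimated by Lemma~\ref{lem:nonlin}. For the reaction term we use \eqref{eq:Rdiff} and
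\[
(\ell-\kappa)(\delta\eta+\delta\xi)\delta\eta\le C|\delta\eta|^2+C(1+\kappa)|\delta\xi|^2 .
\]
Uniqueness follows from Gronwall's inequality.
\end{proof}

\begin{prop}[Local well-posedness]\label{prop:local}
For any initial time in $[0,\tau)$ and any data in $\rH^1_{\bar\sigma}\times X$, system \eqref{eq:v}--\eqref{eq:theta} has a solution on a short time interval. Any two solutions on $(0,a)$ satisfy
\begin{equation}\label{eq:stab}
\|\delta v\|_{\E_a}+\|\delta\theta\|_{\F_a}\le C\bigl(\|\delta v_0\|_{\rH^1}+\|\delta\bT_0\|_X+\|\delta\zeta\|_{\rL^8(G_a)}\bigr),
\end{equation}
where $C$ depends on bounds for $v_i$ in $\E_a$, for $\bT_i$ in $\rL^4(0,a;Y)$ and for $\rho_i$ in $\rL^5(G_a)$.
\end{prop}

\begin{proof}
\step{1}{Existence}
For simplicity let the initial time be $0$. Let $\mathbb{B}_r$ be the closed ball of radius $r\le1$ in $\mathbb{K}=\rL^4(0,a;\rH^{3/2}_{\bar\sigma})$, and write $\bT[v]=\theta[v]+\bZ$. The quantity
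\[
\eps(a)=\|\mathrm{e}^{t\Delta}v_0\|_{\mathbb K}+\|\bT[0]\|_{\rL^4(0,a;Y)}+\|\theta[0]\|_{\rL^2(0,a;V)}+\Bigl\|\nablaH\int_0^zZ\Bigr\|_{\rL^2(\cO_a)}
\]
tends to zero with $a$. For $v_1,v_2\in\mathbb{B}_r$, estimate \eqref{eq:diff} gives
\[
\|\theta[v_1]-\theta[v_2]\|_{\F_a}\le C\|\bT[v_2]\|_{\rL^4(0,a;Y)}\|v_1-v_2\|_{\mathbb K}.
\]
Taking $v_2=0$ shows that $\|\bT[v]\|_{\rL^4(0,a;Y)}+\|\theta[v]\|_{\rL^2(0,a;V)}\le C\eps(a)$ on $\mathbb{B}_r$.

Let $\Psi(v)\in\E_a$ solve the linear problem obtained by inserting $v$ and $\theta[v]$ in the right-hand side of \eqref{eq:v}. By \eqref{eq:stokes} and Lemma~\ref{lem:nonlin},
\[
\|\Psi(v)\|_{\mathbb K}\le C(\eps(a)+r^2),\qquad\|\Psi(v_1)-\Psi(v_2)\|_{\mathbb K}\le C(\eps(a)+r)\|v_1-v_2\|_{\mathbb K}.
\]
Choosing first $r$ and then $a$ small makes $\Psi$ a contraction of $\mathbb{B}_r$.

\step{2}{Stability}
Test the difference of the equations \eqref{eq:v} with $(1-\Delta)\delta v$. With Lemma~\ref{lem:nonlin} this gives
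\[
\ddt\|\delta v\|_{\rH^1}^2+c\|\delta v\|_{\rH^2}^2\le C\bigl(1+\|v_1\|_{\rH^{3/2}}^2+\|v_2\|_{\rH^{3/2}}^2\bigr)\|\delta v\|_{\rH^{3/2}}^2+C_1\|\delta\theta\|_V^2+C\Bigl\|\nablaH\int_0^z\delta Z\Bigr\|_2^2 .
\]
Add $C_1+1$ times \eqref{eq:diff}, and use $\|\delta v\|_{\rH^{3/2}}^2\le C\|\delta v\|_{\rH^1}\|\delta v\|_{\rH^2}$. Gronwall's inequality applies with the integrable weight $1+\|v_1\|^4_{\rH^{3/2}}+\|v_2\|^4_{\rH^{3/2}}+\|\bT_2\|_Y^4$. The terms containing $\delta\bZ$ are bounded by \eqref{eq:Z}, since $\kappa\in\rL^{5/3}(G_a)$. Finally, $\dt\delta v$ is estimated from the equation.
\end{proof}

\section{Global well-posedness and higher regularity: pathwise setting}\label{sec:global}

In this section $(v,\theta)$ solves \eqref{eq:v}--\eqref{eq:theta} on $(0,a)$, and $T=\theta+Z$. Constants may depend on $\tau$, $Q$, $\beta$ and an upper bound for $\|v_0\|_{\rH^1}+\|\bT_0\|_X+\|\zeta\|_{\rL^8(G_\tau)}$, but not on $a$. With $\jb s=(1+s^2)^{1/2}$, define
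\begin{gather*}
\cE=1+\sup_{[0,a]}\|v\|_2^2+\int_{\cO_a}|\nabla v|^2,\qquad\cB=\int_{G_a}|\nablaH b|^{40/27},\\
\cH=\sup_{[0,a]}\int\jb\theta^{4/3}\dd\mu+\int_{\cO_a}\jb\theta^{-2/3}|\nabla\theta|^2+\int_{G_a}\jb\eta^{13/3}.
\end{gather*}
These quantities are finite, and $\cH\ge1$. The following proposition is the core of the paper.

\begin{prop}[Estimates below the energy level]\label{prop:low}
We have $\cE+\cB+\cH\le C$. Moreover,
\begin{equation}\label{eq:Zu}
\int_{\cO_a}Z^2|u|^2+\int_{G_a}\xi^2|b|^2\le C\cE .
\end{equation}
\end{prop}

\begin{proof}
We begin with three preliminary bounds. By H\"older's inequality,
\begin{equation}\label{eq:L1}
\sup_{[0,a]}\|\theta\|_1+\int_{\cO_a}|\nabla\theta|\le\cH^{3/4}+\cH^{1/2}\Bigl(\int_{\cO_a}\jb\theta^{2/3}\Bigr)^{1/2}\le C\cH^{3/4}.
\end{equation}
Integrating $\dz(z|f|^r)$ over $\cO$ gives, for $f\in\rH^1(\cO)$ and $1<r\le4$,
\begin{equation}\label{eq:trace}
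\int_G|\gamma f|^r\le\int_\cO|f|^r+r\int_\cO|f|^{r-1}|\dz f| .
\end{equation}
Third, we prove \eqref{eq:Zu}. Interpolation gives $\|v\|^2_{\rL^{10/3}(\cO_a)}\le C\cE$. By \eqref{eq:trace} with $r=8/3$, also $\|b\|^2_{\rL^{8/3}(G_a)}\le C\cE$. Since $Z$ and $\xi$ are bounded in $\rL^8$, this controls $Zv$ and $\xi b$ in $\rL^2$. By \eqref{eq:w} we have $w^2\le(1-z)\overline{|\divH v|^2}$, and by \eqref{eq:Z} we have $(1-z)Z^2\le C$. This controls $Zw$ and proves \eqref{eq:Zu}.

\step{1}{Kinetic and potential energy}
Test \eqref{eq:v} with $v$, and \eqref{eq:theta} with $\varphi=1-z$. As $\gamma\varphi=0$, we obtain
\[
\frac12\ddt\|v\|_2^2+\|\nabla v\|_2^2=-\int_\cO Tw,\qquad\ddt\int_\cO(1-z)\theta-\int_\cO\dz\theta=-\int_\cO Tw .
\]
The right-hand sides, which contain the noise, cancel upon subtraction:
\[
\ddt\Bigl(\frac12\|v\|_2^2-\int_\cO(1-z)\theta\Bigr)+\|\nabla v\|_2^2=-\int_\cO\dz\theta .
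\]
With \eqref{eq:L1} we conclude that
\begin{equation}\label{eq:E}
\cE\le C\cH^{3/4}.
\end{equation}

\step{2}{The shear and the surface velocity}
The shear $\omega=\dz v$ belongs to $\rL^2(0,a;\rH^1_0(\cO))\cap\rH^1(0,a;\rH^{-1}(\cO))$ and solves
\begin{equation}\label{eq:omega}
\dt\omega+u\cdot\nabla\omega-\Delta\omega=(\divH v)\,\omega-\omega\cdot\nablaH v+\nablaH\theta+\nablaH Z .
\end{equation}
Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(s)=\jb s^{-28/27}$. Then $|\psi'|\le C$ and $0\le\psi(s)\le C|s|$. Test the $i$-th component of \eqref{eq:omega} with $\psi'(\omega_i)$. The transport term vanishes. The term containing $Z$ equals $-\int_\cO Z\psi''(\omega_i)\partial_i\omega_i$, to which we apply Young's inequality. This gives
\[
\ddt\int_\cO\psi(\omega_i)+\frac12\int_\cO\psi''(\omega_i)|\nabla\omega_i|^2\le C\|\nabla v\|_2^2+C\|\nabla\theta\|_1+\frac12\|Z\|_2^2 .
\]
Since $\psi''(\omega_i)\ge\jb{|\omega|}^{-28/27}$, it follows from \eqref{eq:L1} and \eqref{eq:E} that
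\[
\int_{\cO_a}\jb{|\omega|}^{-28/27}|\nabla\omega|^2\le C\cH^{3/4}.
\]
Now apply \eqref{eq:trace} with $f=\nablaH v$ and $r=40/27$. By Young's inequality,
\[
|\nablaH v|^{13/27}|\nablaH\omega|\le\jb{|\omega|}^{-28/27}|\nabla\omega|^2+\jb{|\omega|}^{28/27}|\nablaH v|^{26/27},
\]
and the last term is at most $1+|\nabla v|^2$. Using \eqref{eq:E} once more, we find
\begin{equation}\label{eq:B}
\cB\le C\cH^{3/4}.
\end{equation}

\step{3}{An $\rL^{4/3}$ estimate for the temperature}
Let $\phi(s)=\jb s^{4/3}$. Then
\[
|\phi'(s)|\le\tfrac43\jb s^{1/3},\qquad\tfrac49\jb s^{-2/3}\le\phi''(s)\le\tfrac43\jb s^{-2/3}.
\]
Testing \eqref{eq:theta} with $\phi'(\theta)$ and using Lemma~\ref{lem:nonlin}(iii), we get
\[
\ddt\int\phi(\theta)\dd\mu+\int_\cO\phi''(\theta)|\nabla\theta|^2+\int_G\phi''(\eta)|\nablaH\eta|^2=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int_\cO\phi''(\theta)Z\,u\cdot\nabla\theta+\int_G\phi''(\eta)\,\xi\,b\cdot\nablaH\eta,\\
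I_2=\int_G\bigl(\phi(\eta)+\xi\phi'(\eta)\bigr)\divH b,\qquad I_3=\int_GR(x,\eta+\xi)\phi'(\eta).
\end{gather*}
The term $I_1$ is bounded by half of the dissipation plus $\|Zu\|_2^2+\|\xi b\|_2^2$. For $I_3$ we distinguish the cases $|\eta|\ge2\jb\xi$ and $|\eta|<2\jb\xi$, and obtain
\[
I_3\le-c\int_G\jb\eta^{13/3}+C\int_G\jb\xi^{13/3}.
\]
For $I_2$, note that $|\phi(\eta)+\xi\phi'(\eta)|\le C(\jb\eta^{4/3}+\jb\xi^{4/3})$. Young's inequality with exponents $13/4$ and $13/9$ yields
\[
I_2\le\frac c2\int_G\jb\eta^{13/3}+C\int_G\jb\xi^{13/3}+C\int_G|\nablaH b|^{13/9}.
\]
Since $13/9<40/27$, integration in time and \eqref{eq:Zu} give $\cH\le C(\cE+\cB)$. By \eqref{eq:E} and \eqref{eq:B}, this means $\cH\le C\cH^{3/4}$. Hence $\cH$, $\cE$ and $\cB$ are bounded.
\end{proof}

The information on $\theta$ in Proposition~\ref{prop:low} suffices for an $\rL^4$ estimate of the velocity in the style of \cite{CT,CLT}. The surface drift is then bounded in $\rL^4(G_a)$, and the usual energy estimate for the temperature closes.

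\begin{prop}[Energy estimates]\label{prop:energy}
We have
\[
\sup_{[0,a]}\|v\|_4^4+\int_{\cO_a}|v|^2|\nabla v|^2+\|\theta\|_{\F_a}+\|\eta\|_{\rL^5(G_a)}\le C .
\]
\end{prop}

\begin{proof}
\step{1}{The velocity}
Put
\[
y=1+\|v\|_4^4,\qquad D=\int_\cO|v|^2|\nabla v|^2,\qquad g=\overline{|v|^2},\qquad\Theta=\overline{|T|}.
\]
Averaging \eqref{eq:mom} in $z$ and taking the divergence gives $-\DeltaH\bar p=\divH\divH\overline{v\otimes v}$. We normalise $\bar p$ to have mean zero. Then $\|\bar p\|_3\le C\|g\|_3$ by the Calder\'on--Zygmund inequality, and $|p-\bar p|\le\Theta$ by \eqref{eq:w}. Test the momentum equation with $|v|^2v$ and integrate the pressure term by parts. This yields
\[
y'+D\le C\int_G(\bar p^2+\Theta^2)g\le C\|g\|_3^3+C\|\Theta\|_{8/3}^2\|g\|_4 .
\]
We have $\|g\|_2^2\le y$ and $\|g\|_{\rH^1}^2\le\||v|^2\|_{\rH^1}^2\le y+4D$. By Ladyzhenskaya's inequality, for any $\eps>0$,
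\begin{align*}
\|g\|_3^3&\le\|g\|_2\|g\|_4^2\le C\|g\|_2^2\|g\|_{\rH^1}\le\eps(y+D)+C_\eps\|g\|_2^2\,y,\\
\|\Theta\|_{8/3}^2\|g\|_4&\le C\|\Theta\|_{8/3}^2\,y^{1/4}(y+D)^{1/4}\le\eps(y+D)+C_\eps\|\Theta\|_{8/3}^{8/3}\,y .
\end{align*}
Both coefficients of $y$ are integrable in time. For the first, \eqref{eq:lady} gives $\|g\|_2^2\le\|v\|_{2,4}^4\le C\|v\|_2^2\|v\|_{\rH^1}^2$, whose integral is at most $C\cE^2$. For the second, let $f=\jb\theta^{2/3}$. By Jensen's inequality and \eqref{eq:lady},
\[
\int_G\Bigl(\overline{|\theta|}\Bigr)^{8/3}\le\int_G\Bigl(\overline{f^2}\Bigr)^2\le\|f\|_{2,4}^4\le C\|f\|_2^2\|f\|_{\rH^1}^2,
\]
and the time integral of the right-hand side is at most $C\cH^2$. The contribution of $Z$ to $\Theta$ is bounded by \eqref{eq:Z}. Gronwall's inequality now bounds $\sup y+\int_0^aD$. By the trace theorem applied to $|v|^2$,
\begin{equation}\label{eq:b4}
\int_{G_a}|b|^4\le C\int_0^a(y+D)\dd t\le C .
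\end{equation}

\step{2}{The temperature}
Test \eqref{eq:theta} with $\theta$. By Lemma~\ref{lem:nonlin},
\[
|\fb(v,\theta,\theta)|\le\|b\|_4\|\eta\|_4\|\nablaH\eta\|_2\le C\|b\|_4\|\theta\|_X^{1/2}\|\theta\|_V^{3/2}.
\]
Since $\frac18+\frac{27}{40}+\frac15=1$, we also have
\[
|\fb(v,\bZ,\theta)|\le\bigl(\|Zu\|_2+\|\xi b\|_2\bigr)\|\theta\|_V+\|\xi\|_8\|\divH b\|_{40/27}\|\eta\|_5 .
\]
With \eqref{eq:Rcoer} and Young's inequality we arrive at
\[
\ddt\|\theta\|_X^2+\|\theta\|_V^2+\frac12\|\eta\|_5^5\le C(1+\|b\|_4^4)\|\theta\|_X^2+C\bigl(1+\|Zu\|_2^2+\|\xi b\|_2^2+\|\xi\|_8^8+\|\nablaH b\|_{40/27}^{40/27}\bigr).
\]
The claim follows from \eqref{eq:b4}, Proposition~\ref{prop:low} and Gronwall's inequality.
\end{proof}

\begin{prop}[$\rL^\infty_t\rH^1_x$-$\rL^2_t\rH^2_x$ estimate]\label{prop:H1}
We have $\|v\|_{\E_a}\le C$.
\end{prop}

\begin{proof}
Let $D$ be as in the previous proof. Test \eqref{eq:omega} with $\omega$, and integrate all terms on the right by parts in $x$. They are bounded by $C\int_\cO(|v||\omega|+|T|)|\nablaH\omega|$, so that
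\[
\ddt\|\omega\|_2^2+\|\nabla\omega\|_2^2\le CD+C\|T\|_2^2 .
\]
Thus $\omega$ is bounded in $\rL^\infty(0,a;\rL^2)\cap\rL^2(0,a;\rH^1)$. Next, test \eqref{eq:v} with $-\Delta v$. We have $\|v\cdot\nablaH v\|_2^2\le D$ and, by \eqref{eq:lady},
\[
\|w\omega\|_2^2\le C\|\nabla v\|_{2,4}^2\|\omega\|_{2,4}^2\le C\|v\|_{\rH^1}\|v\|_{\rH^2}\|\omega\|_2\|\omega\|_{\rH^1}.
\]
Using $\|v\|_{\rH^2}\le C(\|v\|_2+\|\Delta v\|_2)$, we obtain
\[
\ddt\|\nabla v\|_2^2+\frac12\|\Delta v\|_2^2\le C\bigl(1+\|\omega\|_2^2\|\omega\|_{\rH^1}^2\bigr)\|v\|_{\rH^1}^2+CD+C\|\theta\|_V^2+C\Bigl\|\nablaH\int_0^zZ\Bigr\|_2^2 .
\]
Gronwall's inequality bounds $v$ in $\rL^\infty(0,a;\rH^1)\cap\rL^2(0,a;\rH^2)$. Then \eqref{eq:v} bounds $\dt v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}\textup{(a)}]
By Lemma~\ref{lem:red} it suffices to study \eqref{eq:v}--\eqref{eq:theta}. Proposition~\ref{prop:local} gives a unique maximal solution, on an interval $[0,a_*)$ say. The bounds of Propositions~\ref{prop:energy} and~\ref{prop:H1} are uniform in $a<a_*$. Hence $v\in\E_{a_*}$, $\theta\in\rL^2(0,a_*;V)\cap\rL^\infty(0,a_*;X)$ and $\eta\in\rL^5(G_{a_*})$. By \eqref{eq:theta} and the chain rule, $\theta\in\F_{a_*}$. So the solution has a limit in $\rH^1_{\bar\sigma}\times X$ at $a_*$. If $a_*<\tau$, it could be restarted from there; therefore $a_*=\tau$. The remaining assertions follow from \eqref{eq:stab} and the a priori bounds.
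\end{proof}

\subsection{Higher regularity}
The term $w\,\dz Z$ is handled by Hardy's inequality, a device used for wind forcing in \cite{Zo}.

\begin{proof}[Proof of Theorem~\ref{thm:path}\textup{(b)}]
By \eqref{eq:w}, Hardy's inequality and \eqref{eq:Zreg},
\[
\|w\,\dz Z\|_2\le C\|w/(1-z)\|_{2,4}\le C\|\nabla v\|_{2,4}.
\]
Together with the other bounds in \eqref{eq:Zreg}, this shows that
\[
f_0:=(u\cdot\nabla Z,\ b\cdot\nablaH\xi)\in\rL^2(0,\tau;X).
\]
Integration by parts gives $\fb(v,\bZ,\varphi)=-(f_0,\varphi)_X$.

Let $\theta_n$ be the Galerkin approximations of $\theta=\theta[v]$ from Lemma~\ref{lem:temp}, and let $\eta_n=\gamma\theta_n$. Their initial values are bounded in $V$. They solve the projection of $\dt\theta_n-A\theta_n+(0,|\eta_n|^3\eta_n)=f_n$, where
\[
f_n=-f_0-(u\cdot\nabla\theta_n,\ b\cdot\nablaH\eta_n)+\bigl(0,\ R(x,\eta_n+\xi)+|\eta_n|^3\eta_n\bigr).
\]
Put
\[
\mathcal N=1+\fa(\theta_n,\theta_n)+\|\nablaH\theta_n\|_X^2+\tfrac25\|\eta_n\|_5^5,\qquad\mathcal D=\sum_{i=1}^2\fa(\partial_i\theta_n,\partial_i\theta_n).
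\]
The Galerkin spaces are invariant under $\DeltaH$, so we may test with $\dt\theta_n-\DeltaH\theta_n$. Since $\|\DeltaH\theta_n\|_X^2\le\mathcal D$ and $s\mapsto|s|^3s$ is increasing, this gives
\[
\mathcal N'+\|\dt\theta_n\|_X^2+\mathcal D\le2\|f_n\|_X^2 .
\]
By \eqref{eq:lady} and Lemma~\ref{lem:nonlin}(i), the transport terms contribute at most $C\|v\|_{\rH^{3/2}}^2\mathcal N^{1/2}(\mathcal N+\mathcal D)^{1/2}$ to the right-hand side. The last term of $f_n$ is bounded pointwise by $C(1+|\eta_n|^3|\xi|+\xi^4)$. Now $\xi\in\rL^\infty(0,\tau;\rL^{14}(G))$, so the Gagliardo--Nirenberg inequality gives
\[
\|\eta_n^3\xi\|_2^2\le C\|\eta_n\|_7^6\le C\|\eta_n\|_5^{30/7}\|\eta_n\|_{\rH^1}^{12/7}\le C(1+\|\eta_n\|_5^5)\,\mathcal N .
\]
Altogether,
\[
\mathcal N'+\|\dt\theta_n\|_X^2+\tfrac12\mathcal D\le C\bigl(1+\|v\|_{\rH^{3/2}}^4+\|\eta_n\|_5^5\bigr)\mathcal N+C\|f_0\|_X^2 .
\]
The coefficient of $\mathcal N$ is bounded in $\rL^1(0,\tau)$, uniformly in $n$. In the limit we obtain $\theta\in\rH^1(0,\tau;X)\cap\rL^\infty(0,\tau;V)$ and $\nablaH\theta\in\rL^2(0,\tau;V)$. The bulk equation then shows that $\dz^2\theta\in\rL^2(\cO_\tau)$. The statement on $\rho=\eta+\xi$ follows from Lemma~\ref{lem:lift}.
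\end{proof}

\section{Global well-posedness and optimality: stochastic model}\label{sec:stoch}

Let $\zeta$ be progressively measurable with paths in $\rL^8(G_\tau)$. By Theorem~\ref{thm:path}(a), the restriction of the solution to $(0,t)$ is a continuous function of $\zeta|_{(0,t)}$, and is thus measurable at time $t$. Backward averages in time are then continuous adapted processes which converge to the solution. So the solution has a progressively measurable version. We use this fact without further comment.

\begin{proof}[Proof of Corollary~\ref{cor:add}]
Apply Theorem~\ref{thm:path} to each path. If $H$ is square integrable with values in $\mathcal L_2(\mathcal U,\rH^1(G))$, then $\zeta\in\rC([0,\tau];\rH^1)\cap\rL^2(0,\tau;\rH^2)\subset\rL^8(G_\tau)$ almost surely, by the classical Hilbert space theory \cite{DPZ}.
\end{proof}

\subsection{The stochastic convolution}
Let $\Phi$ be a bounded, progressively measurable random field on $G_\tau$. Assume that $\Phi\equiv1$, or that $\Lambda$ is a nonnegative measure; in the latter case $q_k\le q_0$. Then
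\[
(\cI\Phi)(t)=\sum_kq_k\int_0^t\mathrm{e}^{(t-s)\DeltaH}\bigl(\Phi(s)e_k\bigr)\dd B_k(s)
\]
is well defined in $\rH^{-m}(G)$ for large $m$, and it solves \eqref{eq:zeta} with $\mathrm{d}M=\Phi\dd W_q$. Put
\[
J(s)=\sum_kq_k^2\mathrm{e}^{-2\lambda_ks},\qquad S_\eps(t)^2=\int_0^tJ(s+\eps)\dd s .
\]
Condition \eqref{eq:D} is equivalent to $J\in\rL^1(0,t)$, for any one $t>0$. The following estimates are variants of those in \cite{Da}.

\begin{lem}\label{lem:noise}
\begin{enumerate}[(a)]
\item If \eqref{eq:D} holds, then for $t\le\tau$
\[
\Ex\|\cI\Phi\|_{\rL^8(G_t)}^8\le C\int_0^tJ(s)\,\Ex\|\Phi\|_{\rL^8(G_{t-s})}^8\dd s .
\]
\item If $0<c_0\le\Phi\le C_0$, then $\zeta_\eps=\mathrm{e}^{\eps\DeltaH}\cI\Phi$ satisfies
\[
\Ex|\zeta_\eps(t,x)|\ge c\,S_\eps(t),\qquad\Ex|\zeta_\eps(t,x)|^2\le C_0^2S_\eps(t)^2,
\]
with $c>0$ depending only on $c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathsf G_s$ be the heat kernel on $G$, and define $\zeta_\eps$ as in (b) for any $\Phi$. Then $\zeta_\eps(t,x)$ is the terminal value of a continuous martingale with quadratic variation
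\[
\mathcal V=\int_0^t\sum_kq_k^2(f_s,e_k)^2\dd s,\qquad f_s=\mathsf G_{t-s+\eps}(x-\cdot)\Phi(s).
\]
If $\Phi\equiv1$, then $\mathcal V=S_\eps(t)^2$, and both claims follow. Let now $\Lambda\ge0$. We have
\[
\sum_kq_k^2(f,e_k)^2=\iint f(y)f(y-y')\dd y\,\Lambda(\mathrm{d}y').
\]
Under the assumption of (b), this gives $c_0^2S_\eps(t)^2\le\mathcal V\le C_0^2S_\eps(t)^2$. So (b) follows from the Burkholder--Davis--Gundy inequalities.

For (a), use $2|\Phi(y)\Phi(y-y')|\le\Phi(y)^2+\Phi(y-y')^2$ and the symmetry of $\Lambda$ to get
\[
\mathcal V\le\int_0^t\bigl(\mathsf J_{t-s+\eps}*\Phi(s)^2\bigr)(x)\dd s,\qquad\mathsf J_s=\mathsf G_s\cdot(\mathsf G_s*\Lambda).
\]
Here $\mathsf J_s\ge0$ and $\|\mathsf J_s\|_1=J(s)$, and $J$ is nonincreasing. The Burkholder--Davis--Gundy, Young and H\"older inequalities yield
\[
\Ex\|\zeta_\eps(t)\|_8^8\le C\,\Ex\Bigl(\int_0^tJ(t-s)\|\Phi(s)\|_8^2\dd s\Bigr)^4\le C\|J\|_{\rL^1(0,\tau)}^3\int_0^tJ(t-s)\,\Ex\|\Phi(s)\|_8^8\dd s .
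\]
Let $\eps\to0$ and integrate in $t$.
\end{proof}

\subsection{Lipschitz dependence in \texorpdfstring{$\rL^8$}{L8}}
Fix the initial data, and let $\cR\zeta=\rho$ be the surface temperature given by Theorem~\ref{thm:path}. For multiplicative noise we need $\cR$ to act on $\rL^8$.

\begin{prop}\label{prop:L8}
Let $\bT_0\in\rL^4(\cO)\times\rL^4(G)$. Then $\cR$ maps $\rL^8(G_\tau)$ into itself. For every $N$ there is $L_N$ such that
\[
\|\cR\zeta_1-\cR\zeta_2\|_{\rL^8(G_t)}\le L_N\|\zeta_1-\zeta_2\|_{\rL^8(G_t)}\quad\text{whenever }t\le\tau\text{ and }\|\zeta_i\|_{\rL^8(G_t)}\le N .
\]
\end{prop}

\begin{proof}
Put $\tilde Y=\rL^4(0,1;\rL^8(G))\times\rL^8(G)$ and $\bS=\rL^8(0,t;\tilde Y)$. By \eqref{eq:Z}, $\|\bZ\|_\bS\le C\|\zeta\|_{\rL^8(G_t)}$.

\step{1}{A linear estimate}
Let $\vartheta\in\F_t$ with $\gamma\vartheta\in\rL^5(G_t)$ satisfy
\[
\langle\dt\vartheta,\varphi\rangle+\fa(\vartheta,\varphi)=\fb(v,\vartheta,\varphi)+\sum_{j=1}^2\fb(v^j,\mathbf S^j,\varphi)+\int_Gr\,\gamma\varphi\qquad(\varphi\in V).
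\]
Here $v,v^j\in\E_t$, $\mathbf S^j\in\bS$ and $r\in\rL^{5/4}(G_t)$, and we assume $r\sgn(\gamma\vartheta)\le h$ for some $0\le h\in\rL^2(G_t)$. We claim that
\begin{equation}\label{eq:S}
\|\vartheta\|_\bS\le C\bigl(\|\vartheta(0)\|_{\rL^4\times\rL^4}+K_0\bigr),\qquad K_0=\sum_j\|v^j\|_{\E_t}\|\mathbf S^j\|_\bS+\|h\|_{\rL^2(G_t)},
\end{equation}
where $C$ depends only on $\tau$ and a bound for $\|v\|_{\E_t}$.

Let $m(s)=\min\{|s|,n\}$. Define $\phi$ and $g$ by $\phi''=m^2$, $g'=m$ and $\phi(0)=\phi'(0)=g(0)=0$. Uniformly in $n$,
\[
c\,g^2\le\phi\le Cg^2,\qquad m\le C|g|^{1/2},\qquad|\phi'|\le Cm|g|\le C|g|^{3/2}.
\]
Put $f=g(\vartheta)\in\F_t$ and test with $\phi'(\vartheta)$. Then $\fa(\vartheta,\phi'(\vartheta))=\fa(f,f)$ and $|\nabla\phi'(\vartheta)|\le C|f|^{1/2}|\nabla f|$. Lemma~\ref{lem:nonlin} and H\"older's inequality give
\begin{align*}
|\fb(v,\vartheta,\phi'(\vartheta))|&\le C\|b\|_4\|f\|_Y\|f\|_V\le\tfrac12\|f\|_V^2+C\|v\|_{\rH^{3/2}}^4\|f\|_X^2,\\
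|\fb(v^j,\mathbf S^j,\phi'(\vartheta))|&\le C\|v^j\|_{\rH^{3/2}}\|\mathbf S^j\|_{\tilde Y}\|f\|_Y^{1/2}\|f\|_V,\\
\int_Gr\,\phi'(\gamma\vartheta)&\le C\|h\|_2\|f\|_Y^{3/2}.
\end{align*}
Since $\|f\|_{\rL^4(0,t;Y)}\le C\|f\|_{\F_t}$, the time integrals of the last two bounds are at most $CK_0\|f\|_{\F_t}^{3/2}$. By Gronwall's inequality,
\[
\|f\|_{\F_t}^2\le C\bigl(\|\vartheta(0)\|_{\rL^4\times\rL^4}^4+K_0\|f\|_{\F_t}^{3/2}\bigr).
\]
Hence $\|f\|_{\rL^4(0,t;Y)}\le C(\|\vartheta(0)\|_{\rL^4\times\rL^4}+K_0)^2$. As $n\to\infty$, $|f|$ increases to $\vartheta^2/2$, and \eqref{eq:S} follows.

\step{2}{Application}
By monotonicity of the emission, $R(x,\eta+\xi)\sgn\eta\le C+\xi^4$. We apply \eqref{eq:S} to $\vartheta=\theta$, with the single pair $(v^1,\mathbf S^1)=(v,\bZ)$ and $h=C+\xi^4$. This bounds $\bT$ in $\bS$, and hence $\rho$ in $\rL^8(G_t)$, in terms of $N$.

Next take $\vartheta=\delta\theta$, with the pairs $(v_1,\delta\bZ)$ and $(\delta v,\bT_2)$. By \eqref{eq:Rdiff} we may choose $h=C|\delta\eta|+(C+\kappa)|\delta\xi|$, and $\kappa$ is now bounded in $\rL^{8/3}(G_t)$. Estimates \eqref{eq:stab} and \eqref{eq:Z} give $K_0\le C\|\delta\zeta\|_{\rL^8(G_t)}$, which proves the proposition.
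\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

\begin{proof}[Proof of part \textup{(a)}]
In case (A), Lemma~\ref{lem:noise}(a) shows that $\zeta=\cI1\in\rL^8(G_\tau)$ almost surely, and Theorem~\ref{thm:path} applies.

Consider case (M). Since $\sigma$ is bounded, every solution has $\zeta=\cI\sigma(\rho)\in\rL^8(G_\tau)$ almost surely, so that $\rho=\cR\zeta$. The problem is therefore equivalent to
\begin{equation}\label{eq:fix}
\zeta=\cI\sigma(\cR\zeta)
\end{equation}
for a progressively measurable $\zeta$ with paths in $\rL^8(G_\tau)$.

\step{1}{Uniqueness}
Suppose that $\zeta$ and $\zeta'$ solve \eqref{eq:fix} up to a stopping time. Stop in addition when $\|\zeta\|_{\rL^8(G_t)}$ or $\|\zeta'\|_{\rL^8(G_t)}$ reaches $N$, and call the resulting time $\varrho$. Put $d(t)=\Ex\|\zeta-\zeta'\|^8_{\rL^8(G_{t\wedge\varrho})}$. Apply Lemma~\ref{lem:noise}(a) with $\Phi=\mathbf 1_{[0,\varrho]}(\sigma(\cR\zeta)-\sigma(\cR\zeta'))$. Together with Proposition~\ref{prop:L8}, it gives
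\[
d(t)\le CL_N^8\int_0^tJ(s)\,d(t-s)\dd s .
\]
Since $J\in\rL^1(0,\tau)$, this forces $d=0$. Now let $N\to\infty$.

\step{2}{Existence}
We truncate as in \cite{dBD}. Let $\chi\colon[0,\infty)\to[0,1]$ be $1$-Lipschitz, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
(\Pi_N\zeta)(t)=\chi\bigl(\|\zeta\|_{\rL^8(G_t)}/N\bigr)\,\zeta(t).
\]
On each $\rL^8(G_t)$, the map $\Pi_N$ takes values in the ball of radius $2N$ and is $3$-Lipschitz. To see the latter, let $\chi_i$ be the cut-off factor of $\zeta_i$, and number the functions so that the norm of $\zeta_2$ reaches $2N$ last. Write the difference as $\chi_1\delta\zeta+(\chi_1-\chi_2)\zeta_2$. The second term vanishes once that level has been reached, and $|\chi_1-\chi_2|\le N^{-1}\|\delta\zeta\|_{\rL^8(G_t)}$.

Equip the progressively measurable processes in $\rL^8(\Omega\times G_\tau)$ with the norm whose eighth power is $\sup_t\mathrm{e}^{-\lambda t}\Ex\|\zeta\|_{\rL^8(G_t)}^8$. By Lemma~\ref{lem:noise}(a) and Proposition~\ref{prop:L8}, the map $\zeta\mapsto\cI\sigma(\cR\Pi_N\zeta)$ is Lipschitz on this space. The eighth power of its Lipschitz constant is at most
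\[
CL_{2N}^8\int_0^\tau J(s)\mathrm{e}^{-\lambda s}\dd s,
\]
which is smaller than one for large $\lambda$. The fixed point $\zeta_N$ solves \eqref{eq:fix} up to
\[
\tau_N=\tau\wedge\inf\{t:\|\zeta_N\|_{\rL^8(G_t)}\ge N\}.
\]
By Step~1, the $\tau_N$ increase and the $\zeta_N$ are consistent. As $\sigma$ is bounded, $\Ex\|\zeta_N\|^8_{\rL^8(G_\tau)}\le C$ uniformly in $N$. Hence $\Prob(\tau_N<\tau)\le CN^{-8}$, and the $\zeta_N$ define a solution on $(0,\tau)$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Suppose that \eqref{eq:weak} and \eqref{eq:int} hold up to an almost surely positive stopping time $a$. Extend $\rho$ by zero after $a$, and let $\zeta=\cI\sigma(\rho)$. Choose test functions in \eqref{eq:weak} which do not depend on $z$. Then $U=\bar T+\rho-\zeta$ solves
\[
(\dt-\DeltaH)U=-\divH\bigl(\overline{Tv}+\rho b\bigr)+\rho\divH b+R(x,\rho),\qquad U(0)=\bar T_0+\rho_0 .
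\]
Duhamel's formula holds for each Fourier coefficient. By \eqref{eq:int} and $\|\mathrm{e}^{t\DeltaH}\divH\|_{\rL^1\to\rL^1}\le Ct^{-1/2}$, it gives $U\in\rL^1(G_a)$. Hence $\zeta\in\rL^1(G_a)$ almost surely.

Given $\eps_0>0$, we can therefore choose numbers $a_0>0$ and $N$ such that the event
\[
\Omega_0=\{a>a_0,\ \|\zeta\|_{\rL^1(G_{a_0})}\le N\}
\]
has probability at least $1-\eps_0$. By Lemma~\ref{lem:noise}(b) and the Cauchy--Schwarz inequality,
\[
\Ex\,\mathbf 1_{\Omega_0}|\zeta_\eps(t,x)|\ge(c-C_0\sqrt{\eps_0})\,S_\eps(t)\ge\frac c2S_\eps(t),
\]
provided $\eps_0$ is small. Integrate over $G_{a_0}$. Since $\mathrm{e}^{\eps\DeltaH}$ is a contraction on $\rL^1(G)$, we obtain
\[
N\ge\frac c2\int_0^{a_0}S_\eps(t)\dd t\qquad\text{for all }\eps>0 .
\]
If \eqref{eq:D} fails, then $S_\eps(t)\uparrow\infty$ as $\eps\downarrow0$ for every $t>0$. This is a contradiction.
\end{proof}

\end{document}
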